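\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\E}{\mathbf E}
\DeclareMathOperator{\Prob}{\mathbf P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\DD}{\mathbf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\db}{\bar\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
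\newcommand{\one}{\mathbf 1}

\title[Berry--Esseen bound for non-Hermitian random matrices]{Berry--Esseen bound and second order expansion for linear eigenvalue statistics of non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60F05, 15B52}
\keywords{Linear statistics, Berry--Esseen bound, Edgeworth expansion, Girko's formula}

\begin{document}
\begin{abstract}
Let $X$ be an $n\times n$ matrix with centred i.i.d.\ complex entries. For every test function in $H^2$ we prove that the linear statistic of the eigenvalues is within Kolmogorov distance $n^{-1/2+\epsilon}$ of its Gaussian limit. The exponent is optimal. For test functions in $H^{2+\delta}$ we also compute the term of order $n^{-1/2}$ in all centred moments; for $H^3$ the remainder is $n^{-1+\epsilon}$. The central limit theorem of Cipolloni, Erd\H{o}s and Schr\"oder gave convergence of moments with a small unspecified exponent. Our assumptions on the entries are the same as theirs, so discrete laws are allowed, and the support of the test function may meet the spectral edge. The proof regularises the log-determinant by integrating out a few rows, and then evaluates its derivatives along cycles of matrix entries.
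\end{abstract}
\maketitle

\section{Introduction}
The eigenvalues $\sigma_1,\dots,\sigma_n$ of an $n\times n$ matrix $X$ with centred i.i.d.\ entries of variance $1/n$ fill the unit disk $\DD$ so evenly that, for smooth $f$, the sum
\begin{equation}\label{eq:Ln}
L_n(f):=\sum_{i=1}^n f(\sigma_i)-\E\sum_{i=1}^n f(\sigma_i)
\end{equation}
remains of order one. Cipolloni, Erd\H{o}s and Schr\"oder \cite[Theorem 2.2]{CES} proved that $L_n(f)$ is asymptotically Gaussian for complex entries and $f\in H^{2+\delta}$. They showed that its $k$-th moment converges with an error $O(n^{-c(k)})$ for some small $c(k)>0$. In this paper we determine the speed of convergence. For the moments the best exponent is $c(k)=1/2$, and we find the coefficient of $n^{-1/2}$. For the distribution function we prove the rate $n^{-1/2+\epsilon}$.

The central limit theorem itself has a long history. Rider and Vir\'ag \cite{RV} proved it for Gaussian entries, i.e.\ for the \emph{Ginibre ensemble}. Rider and Silverstein \cite{RS} treated general entries and analytic $f$, and Kopel \cite{Ko} treated entries with four Gaussian moments. The theorem of \cite{CES} was later extended to real entries \cite{CESreal}, to mesoscopic scales \cite{CESmeso} and to minors \cite{CEKminor}. Much less is known about rates. Chatterjee \cite{Ch} and Nourdin and Peccati \cite{NP} gave quantitative normal approximations for polynomial $f$, where $L_n(f)$ is a polynomial in the entries. Cumulants for Coulomb gases are studied in \cite{BLS}. The papers \cite{CEK1,CEK2} on the number variance contain effective covariance estimates in the bulk, for entries with a density. For Wigner matrices, Bao and He \cite{BH} obtained nearly optimal Berry--Esseen bounds and traced the $n^{-1/2}$ term to the third moments of the diagonal. We find the same mechanism here.

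The difficulty lies in Girko's formula
\begin{equation}\label{eq:girko}
\sum_i f(\sigma_i)=\frac1{4\pi}\int_\C\Delta f(z)\,\ell_z\,\dd^2z,\qquad \ell_z:=\log|\det(X-z)|^2,
\end{equation}
because $\ell_z$ is a singular function of the entries. In \cite{CES} the singular part is controlled by coupling Dyson Brownian motions, which gains only a small power of $n$. We proceed in three different steps.

First, we average over $n^\epsilon$ rows of $X$. This changes the linear statistic by a conditionally centred variable of size $n^{-1/2}$, hence its moments by only $n^{-1}$. After these rows have been made Gaussian, the average is a smooth function $\Lambda$ of the other entries.

Second, we interpolate between $X$ and a Ginibre matrix. Invariance under unitary conjugation reduces all relevant terms to derivatives of $\Lambda$ along \emph{cycles} of entries. The behaviour of the determinant under row operations shortens a cycle by one step at a time, so these derivatives can be computed.

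Third, a Berry--Esseen bound requires control of the characteristic function at frequencies up to $\sqrt n$, where the interpolation is of no use. We show that some cycle derivative of $\Lambda$ is close to a nonzero constant. This lets us split off from $\Lambda$ a polynomial that acts as an independent Gaussian summand at all these frequencies.

Several ideas are borrowed. The two-resolvent local law of \cite{CEX} is an essential input. Lemma~\ref{lem:charge} is an abstract form of the expansion in unmatched indices of \cite{SX,CESX}. A two-point estimate of the kind proved in Lemma~\ref{lem:small} appears in \cite{CEK2}. Sums over cycles with distinct vertices are the basic objects of \cite{NP}. Appendix~\ref{sec:gin} is a variant of the Ward identity method of \cite{AHM}.

\subsection*{Notations and conventions}
We write $[n]=\{1,\dots,n\}$ and $\langle f\rangle=\pi^{-1}\int_\DD f\,\dd^2z$. The Fourier coefficients of $f|_{\partial\DD}$ are $\wh f(k)=\frac1{2\pi}\int_0^{2\pi}f(e^{\ii\theta})e^{-\ii k\theta}\dd\theta$. The Wirtinger derivatives are $\partial,\db$ in $z$ and $\partial_{ab},\db_{ab}$ in the entry $x_{ab}$. We use $\|\cdot\|_2$ for functions on $\C$ and $\|\cdot\|_{L^2}$ for random variables. An event has \emph{very high probability} if its complement has probability $O(n^{-D})$ for every $D$. We write $\xi\prec\zeta$ if, for each $\delta>0$, $|\xi|\le n^\delta\zeta$ with very high probability.

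\section{Main results}
The entries $x_{ab}$ of $X$ are independent copies of $n^{-1/2}\chi$, where $\chi$ is a fixed complex random variable. We make the same assumption as \cite{CES}.

\begin{assumption}\label{ass}
$\E\chi=\E\chi^2=0$, $\E|\chi|^2=1$, and all moments of $\chi$ are finite.
\end{assumption}

Put $\kappa_4=\E|\chi|^4-2\ge-1$. For real $f$ define
\[
\alpha:=\wh f(0)-\langle f\rangle,\qquad \beta:=-\langle(2|z|^2-1)f\rangle,\qquad \gamma:=\wh f(1)-2\langle\bar zf\rangle,
\]
\[
V^0_f:=\frac1{4\pi}\int_\DD|\nabla f|^2\dd^2z+\frac12\sum_{k\in\mathbf Z}|k||\wh f(k)|^2,\qquad V_f:=V_f^0+\kappa_4\alpha^2 .
\]
The limiting variance $V_f$ is positive unless $f$ is constant on $\DD$ \cite[Remark 2.3]{CES}.

\begin{theorem}[Berry--Esseen bound]\label{thm:BE}
Under Assumption~\ref{ass}, let $f\in H^2(\C)$ be real, compactly supported and not constant on $\DD$. For every $\epsilon>0$ there is $C=C(f,\chi,\epsilon)$ such that
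\begin{equation}\label{eq:BE}
\sup_{x\in\R}\Bigl|\Prob\bigl(L_n(f)\le x\bigr)-\Prob\bigl(\mathcal N(0,V_f)\le x\bigr)\Bigr|\le Cn^{-1/2+\epsilon}.
\end{equation}
\end{theorem}

The term of order $n^{-1/2}$ is expressed through the random variables
\[
\xi_1:=2\Re\bigl[\wh f(1)\chi\bigr],\qquad \xi_2:=2\Re\bigl[\wh f(2)\chi^2\bigr]+\alpha|\chi|^2,\qquad \xi_3:=2\Re\bigl[\wh f(3)\chi^3+\gamma\chi^2\bar\chi\bigr].
\]
Set $b_1:=\E\xi_3$, $b_2:=2\E\xi_1\xi_2$, $b_3:=\E\xi_1^3$ and $b_k:=0$ for $k\ge4$. We write $\wt\E$ for the expectation in the complex Ginibre ensemble.

\begin{theorem}[Second order expansion]\label{thm:exp}
Under Assumption~\ref{ass}, let $f\in H^s(\C)$ be real and compactly supported, with $2\le s\le3$, and put $\omega:=n^{-(s-1)/2}$. For every $\epsilon>0$ and $k\ge2$, the $k$-th cumulant of $L_n(f)$ equals
\begin{equation}\label{eq:cum}
\delta_{k2}V_f+b_kn^{-1/2}+O(n^\epsilon\omega).
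\end{equation}
Locally uniformly in $\lambda\in\R$,
\begin{equation}\label{eq:cf}
\E e^{\ii\lambda L_n(f)}=\exp\Bigl(-\frac{V_f\lambda^2}2-\frac1{\sqrt n}\Bigl(\frac{b_2\lambda^2}2+\frac{\ii b_3\lambda^3}6\Bigr)\Bigr)+O(n^\epsilon\omega).
\end{equation}
The expectation satisfies
\begin{equation}\label{eq:mean}
\E\sum_if(\sigma_i)=\wt\E\sum_if(\sigma_i)+\kappa_4\beta+b_1n^{-1/2}+O(n^\epsilon\omega).
\end{equation}
\end{theorem}

The Ginibre expectation is explicit. For $f\in H^s$ with $2\le s\le7/2$ it equals
\begin{equation}\label{eq:ginmean}
n\langle f\rangle+\frac1{8\pi}\int_\DD\Delta f\,\dd^2z+O(n^{-(2s-3)/4+\epsilon}).
\end{equation}

\begin{remark}[Comparison with \cite{CES}]
By polarisation, \eqref{eq:cum} gives the joint cumulants for complex test functions. Since $n^\epsilon\omega=o(n^{-1/2})$ for $s>2$ and small $\epsilon$, the error $O(n^{-c(k+l)})$ for $\E L_n(f)^k\overline{L_n(f)}{}^l$ in \cite[Theorem 2.2]{CES} becomes $O(n^{-1/2})$, under the same hypotheses. For real $f\in H^3$ with $\wh f(1)=0$, for example if $f$ is supported in $\DD$, the centred moments converge at the rate $n^{-1+\epsilon}$ for every $\chi$.
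\end{remark}

\begin{remark}[Optimality]
If $s>2$ and $(b_2,b_3)\ne(0,0)$, then the left side of \eqref{eq:BE} is at least $cn^{-1/2}$ for large $n$. This follows by integrating \eqref{eq:cf} against a suitable smooth compactly supported function of $\lambda$. If $f=\Re z$ near $\overline\DD$, then $L_n(f)$ is essentially $\Re\Tr X$. For lattice $\chi$ this example shows that \eqref{eq:BE} does not improve when the third moments vanish. Its fourth cumulant shows that the exponent in \eqref{eq:cum} is optimal for $s=3$. We do not know whether the factor $n^\epsilon$ in \eqref{eq:BE} can be removed.
\end{remark}

\section{Proof strategy}\label{sec:strategy}
We may assume $s<3$, since $\epsilon$ is arbitrary. Let $\wt X$ be an independent Ginibre matrix and $X_t:=\sqrt t\,X+\sqrt{1-t}\,\wt X$. The a priori estimates stated for $X$ in this section and in Sections~\ref{sec:smooth}--\ref{sec:flow} hold for $X_t$, uniformly in $t\in[0,1]$.

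Write $Y=X-z$, let $\varsigma_z$ be its least singular value, and set
\[
K:=(YY^*+n^{-2})^{-1/4},\qquad K':=(Y^*Y+n^{-2})^{-1/4},\qquad \|K\|,\|K'\|\le\sqrt n .
\]
Let $\cU(z)=|z|^2-1$ on $\DD$ and $\cU(z)=\log|z|^2$ outside. Then $\mu:=\partial\cU$ equals $\bar z$ on $\DD$ and $1/z$ outside. Let $G^z(\ii\eta)$ be the resolvent of $\bigl(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\bigr)$. Let $\mathfrak m^z(\ii\eta)$ be the bounded deterministic limit of its normalised trace \cite[(3.1)]{CES}, and $\rho^z(\eta):=\Im\mathfrak m^z(\ii\eta)$. We use four known results, for $z,w$ in $\cD:=\{|z|\le1+\tau\}$ with a small constant $\tau>0$.

\smallskip\noindent\emph{Local law} \cite{AEK1,AEK2}, in the form \cite[Theorem 3.1]{CES}. For $\eta\ge1/n$, the entries of $G^z(\ii\eta)$ are $\prec1$ and $\frac1{2n}\Tr G^z(\ii\eta)-\mathfrak m^z(\ii\eta)\prec(n\eta)^{-1}$. Integration in $\eta$ gives
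\begin{equation}\label{eq:LL}
\|Ke_a\|+\|K'e_a\|\prec1,\qquad \log\det(YY^*+n^{-2})-n\cU(z)\prec1 .
\end{equation}
By the spectral theorem and \eqref{eq:LL}, all vectors $v$ satisfy
\begin{equation}\label{eq:deloc}
\|K'^{-1}v\|\le\|KYv\|+n^{-1/2}\|v\|,\qquad \|v\|_\infty\prec\|K'^{-1}v\| .
\end{equation}

\smallskip\noindent\emph{Least singular value} \cite[Theorem 2.1]{TV}. For every $D$ there is $B$ such that $\Prob(\|(X+M)^{-1}\|\ge n^B)=O(n^{-D})$, uniformly in deterministic $M$ with $\|M\|\le n$. Hence $\log\varsigma_z\prec1$. For $X_t$ we apply this after conditioning on the summand with the smaller coefficient. Consequently
\begin{equation}\label{eq:LSV}
\log\det(YY^*+\eta^2)-\ell_z\prec\eta^2\Tr(YY^*+\eta^2)^{-1}\quad(\eta\le1),\qquad \ell_z-n\cU(z)\prec1 .
\end{equation}

\smallskip\noindent\emph{Two-resolvent bound} \cite[(1.8) and Section 3]{CEX}. If $\eta,\eta'\le1$ and $n\eta\rho^z(\eta)$, $n\eta'\rho^w(\eta')\ge n^\delta$ for a fixed $\delta>0$, then
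\[
n^{-1}\Tr\Im G^z(\ii\eta)\Im G^w(\ii\eta')\prec\rho^z(\eta)\rho^w(\eta')|z-w|^{-2}.
\]
Let $\Pi^z_\eta$ be the spectral projection of $YY^*$ on $[0,\eta^2]$. Since $\eta\Im G^z(\ii\eta)$ increases with $\eta$, we may raise $\eta$ to the threshold above when necessary. Together with $\Tr\Pi^z_\eta\prec n\eta$ this gives
\begin{equation}\label{eq:OV}
\Tr\Pi^z_\eta\Pi^w_\eta\prec n\eta^2\min\{n,|z-w|^{-2}\},\qquad 1/n\le\eta\le1 .
\end{equation}
The same holds for $Y^*Y$. By a grid argument for the resolvents, \eqref{eq:LL} and \eqref{eq:OV} hold simultaneously for all $z,w$.

\smallskip\noindent\emph{Spectral radius} \cite[Theorem 2.1]{AEK2}, as used in \cite[Section 2]{CES}. With very high probability $\max|\sigma_i|\le1+\tau/4$. We may therefore assume that $f$ is supported in $\{|z|\le1+\tau/2\}$.

\smallskip
Fix a small $\epsilon>0$ and put $m:=\lceil n^\epsilon\rceil$. We write $\xi\preceq\zeta$, or $\xi=O_*(\zeta)$, if $|\xi|\le m^C\zeta$ with very high probability, where \emph{$C$ does not depend on $\epsilon$}. It suffices to prove the theorems with errors of this form. Our random variables have polynomially bounded moments. For $\ell_z=\sum_i\log|z-\sigma_i|^2$ this holds with respect to $\dd^2z\otimes\Prob$ on $\cD$. Thus a bound that holds for each $z$ with very high probability may be integrated against an $L^2$ function and passed through conditional expectations, at a cost $O(n^{-D})$. We do so without comment.

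Let $S=[m]$ and $T=[n]\setminus S$. Let $E$ be the $n\times m$ matrix with columns $e_j$, $j\in S$, and let $\E_S$ be the expectation over the rows in $S$. Let $W$ be Ginibre in these rows and zero elsewhere. Define
\[
F(M):=\E_W\log|\det(M+W)|^2,\qquad Y^\circ:=(1-EE^*)X-z .
\]
Let $A$ consist of the rows of $Y$ indexed by $T$. With a smooth cut-off $\vartheta$, equal to one on $[-1,1]$ and to zero outside $[-2,2]$, set
\[
\Lambda_z:=\vartheta\bigl(n^{-10}\Tr(AA^*)^{-1}\bigr)\bigl(F(Y^\circ)-n\cU(z)\bigr),\qquad \Lambda[g]:=\int g(z)\Lambda_z\,\dd^2z .
\]
Functions $g$ are always supported in $\{|z|\le1+\tau/2\}$. Unless stated otherwise $g=\Delta f/4\pi$, and
\[
L:=\sum_if(\sigma_i)-n\langle f\rangle=\int g\,(\ell_z-n\cU)\,\dd^2z,\qquad \Lambda:=\Lambda[g],\qquad N:=\sum_{a\in T,\,b\in[n]}\Bigl(|x_{ab}|^2-\frac1n\Bigr).
\]
Note that $L,N\preceq1$.

\begin{definition}
A smooth function $\Psi(X)$ is \emph{regular} if it and its partial derivatives are polynomially bounded in $n$ and $\|X\|$, and are $\preceq1$ uniformly over all changes of boundedly many entries of $X$ by at most $n^{-1/4}$. Only boundedly many derivatives will be used, and $\epsilon$ is small in terms of their number.
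\end{definition}

The theorems follow from five propositions. In them, $h$ is any function on $\R$ that is $O_*(1)$ together with its derivatives.

\begin{proposition}[Smoothing]\label{prop:smooth}
$\Lambda_z$ is regular, uniformly in $z\in\cD$.
\end{proposition}

\begin{proposition}[Cost of smoothing]\label{prop:cost}
\textup{(i)} There is a real function $\check L(X)$, invariant under conjugation by permutation matrices, such that
\[
L-\check L\preceq n^{-1/2},\qquad \sum_{a,b}\bigl(\check L(X)-\check L(X^{ab})\bigr)^2\preceq1 .
\]
Here $X^{ab}$ is $X$ with $x_{ab}$ resampled. \textup{(ii)} We have $\|\E_SL-\Lambda\|_{L^2}\preceq n^{-1}$.
\end{proposition}

\begin{proposition}[Interpolation]\label{prop:flow}
Let $q_t(y):=t\kappa_4(\alpha^2y^2+2\beta y)+\frac32\sqrt{t/n}\sum_{k=1}^3b_ky^k/k!$. With $\Lambda$ and $N$ evaluated at $X_t$,
\begin{align}
\frac{\dd}{\dd t}\E h(\Lambda)&=\E\bigl[(q_t(\tfrac{\dd}{\dd y})h)(\Lambda)\bigr]+O_*(\omega),\label{eq:flow1}\\
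\frac{\dd}{\dd t}\E h(\Lambda-\alpha N)&=2t\kappa_4\beta\E h'(\Lambda-\alpha N)+O_*(n^{-1/2}).\label{eq:flow2}
\end{align}
\end{proposition}

\begin{proposition}[Gaussian factors]\label{prop:factor}
For $|\lambda|\le\log n$,
\begin{equation}\label{eq:factor}
\E e^{\ii\lambda\Lambda}=e^{-(1+\kappa_4)\alpha^2\lambda^2/2}\E e^{\ii\lambda(\Lambda-\alpha N)}+O_*(n^{-1/2}).
\end{equation}
If $f$ is not constant on $\DD$, then there is $c>0$ such that
\begin{equation}\label{eq:decay}
|\E e^{\ii\lambda\Lambda}|\le e^{-c\lambda^2}+O_*(n^{-1/2}),\qquad|\lambda|\le c\sqrt n .
\end{equation}
\end{proposition}

\begin{proposition}[Ginibre ensemble]\label{prop:gin}
$\wt\E[(L-\wt\E L)h(L)]=V^0_f\,\wt\E h'(L)+O_*(\omega)$, and \eqref{eq:ginmean} holds.
\end{proposition}

Section~\ref{sec:main} deduces the theorems. The first four propositions are proved, in order, in Sections~\ref{sec:smooth}--\ref{sec:factor}, and the last one in Appendix~\ref{sec:gin}.

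\section{Rate of convergence for linear statistics}\label{sec:main}
For a permutation invariant real function $\Psi$, the Efron--Stein inequality gives
\begin{equation}\label{eq:ES}
\E(\Psi-\E_S\Psi)^2\le\frac mn\sum_{a,b}\E\bigl(\Psi(X)-\Psi(X^{ab})\bigr)^2 .
\end{equation}
By Proposition~\ref{prop:cost}(i), $\|L-\E_SL\|_{L^2}\preceq n^{-1/2}$. Expand $h(L)$ around $\E_SL$. The linear term has mean zero, so Proposition~\ref{prop:cost}(ii) yields
\begin{equation}\label{eq:LtoLambda}
\|L-\Lambda\|_{L^2}\preceq n^{-1/2},\qquad \E h(L)=\E h(\Lambda)+O_*(n^{-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take $h(y)=e^{\zeta y}$ with $\zeta$ imaginary and bounded. Proposition~\ref{prop:gin} is a linear differential equation in $\zeta$, and \eqref{eq:flow1} is one in $t$. We solve both and use \eqref{eq:LtoLambda} at $t=0$ and $t=1$. This gives
\[
\E e^{\zeta L}=\exp\Bigl(\zeta\wt\E L+\frac{V_f^0\zeta^2}2+\int_0^1q_t(\zeta)\dd t\Bigr)+O_*(\omega),
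\]
and the exponent equals $\zeta(\wt\E L+\kappa_4\beta)+V_f\zeta^2/2+n^{-1/2}\sum_kb_k\zeta^k/k!$. Since $L,\Lambda\preceq1$, we may also take $h(y)=y^k$, after a cut-off at $|y|\sim m^C$. Both equations then become triangular systems for the moments. Hence the same formula holds for each Taylor coefficient in $\zeta$. Taking the formal logarithm proves \eqref{eq:cum} and \eqref{eq:mean}, and \eqref{eq:cf} follows by centring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
Take $s=2$. We first prove the bound for $\Lambda$. In the Ginibre ensemble the Schur decomposition gives $\Tr XX^*=\sum_i|\sigma_i|^2+\Gamma/n$, where $\Gamma$ is a Gamma variable of shape $n(n-1)/2$, independent of the eigenvalues. Thus, up to $O_*(n^{-1/2})$ in $L^2$,
\[
\Lambda-\alpha N=\wt\E L+L_n(f-\alpha|z|^2)-\alpha(\Gamma-\E\Gamma)/n,
\]
where $|z|^2$ is cut off outside a neighbourhood of $\overline\DD$. Green's formula gives $V^0_{f-\alpha|z|^2}=V_f^0-\frac32\alpha^2$. By Proposition~\ref{prop:gin}, for $|\lambda|\le\log n$,
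\[
\wt\E e^{\ii\lambda(\Lambda-\alpha N)}=\exp\bigl(\ii\lambda\wt\E L-(V_f^0-\alpha^2)\lambda^2/2\bigr)+O_*(n^{-1/2}).
\]
Now apply \eqref{eq:flow2}, \eqref{eq:factor} and \eqref{eq:mean}. For general $\chi$ and $|\lambda|\le\log n$ we obtain
\[
\E e^{\ii\lambda(\Lambda-\E L)}=e^{-V_f\lambda^2/2}+O_*(n^{-1/2}).
\]
By \eqref{eq:decay} this remains true for $|\lambda|\le c\sqrt n$. The error is also $O_*(|\lambda|)$. Esseen's smoothing inequality shows that $\Lambda-\E L$ is within Kolmogorov distance $O_*(n^{-1/2})$ of $\mathcal N(0,V_f)$. By Proposition~\ref{prop:cost} and Chebyshev's inequality, so is $\E_S\check L-\E L$.

It remains to remove $\E_S$. Fix $x\in\R$, let $\delta\in[n^{-1/2},1]$, and put
\[
\xi:=\check L-\E_S\check L,\qquad d:=\delta+|\check L-x|,\qquad p:=\E d^{-1}.
\]
A primitive $\psi$ of $(\delta+|y-x|)^{-1/2}$ satisfies
\[
(\psi(y)-\psi(y'))^2\asymp\frac{(y-y')^2}{\delta+|y-x|+|y-y'|},
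\]
and the right side is convex in $y'$. Apply \eqref{eq:ES} to $\psi(\check L)$. Its left side is half the mean square change under resampling of the rows in $S$. Jensen's inequality for the resampled rows and Proposition~\ref{prop:cost}(i) give
\[
\E\frac{\xi^2}{d+|\xi|}\le\frac{m^{C}}n(p+1),
\]
with $C$ independent of $x$ and $\delta$. Choose $\delta^2=12m^C/n$. On $\mathcal B:=\{|\xi|\ge d/2\}$ the integrand is at least $\delta/6$, so $\Prob(\mathcal B)\le\delta(p+1)/2$. Outside $\mathcal B$ we have $\delta+|\E_S\check L-x|\le3d/2$. Hence
\[
p\le\frac32\E\frac1{\delta+|\E_S\check L-x|}+\frac{p+1}2 .
\]
The expectation is $O_*(1)$ by the Kolmogorov bound for $\E_S\check L$. Therefore $p\preceq1$ and $\Prob(\mathcal B)\preceq n^{-1/2}$. Outside $\mathcal B$, the inequality $\check L\le x$ implies $\E_S\check L\le x+\delta$, and $\check L>x$ implies $\E_S\check L>x-\delta$. This transfers the bound to $\check L$, and then to $L$.
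\end{proof}

\section{Smoothing by Gaussian rows}\label{sec:smooth}
\subsection{Reduction to an $m\times m$ determinant}
Consider the $n\times(n+m)$ matrix $\wh Y=(Y,\,n^{-1/2}E)$, and put $R:=(\wh Y\wh Y^*)^{-1}$ and $J:=Y^*R$. Let the columns of $\bigl(\begin{smallmatrix}n^{-1/2}U\\U'\end{smallmatrix}\bigr)$ be an orthonormal basis of $\ker\wh Y$. Then
\begin{equation}\label{eq:JU}
YJ=1-n^{-1}EE^*R,\quad J^*J\le R,\quad YU=-EU',\quad n^{-1}U^*U+U'^*U'=1 .
\end{equation}
In particular the columns of $U$ form a basis of $\ker A$.

\begin{lemma}\label{lem:gap}
With very high probability $R$ exists, and
\begin{gather}
n^{-1}\|K^{-1}RK^{-1}\|+\|K'^{-1}JK^{-1}\|+\|K'^{-1}U\|+|\log\det R+n\cU|\preceq1,\label{eq:RJU}\\
\|\theta\|\preceq n^{-1/2}\|U\theta\|+\|zE^*U\theta\|\qquad\text{for all }\theta\in\C^m.\label{eq:ND}
\end{gather}
\end{lemma}
\begin{proof}
Let $\Pi=\Pi^z_{1/n}$. By \eqref{eq:LL}, $\max_a\Pi_{aa}\prec1/n$. The law of $X$ is invariant under conjugation by permutations, so we may regard $S$ as a uniform random subset, independent of $X$. By the matrix Chernoff bound for sampling without replacement \cite[Theorem 2.2]{Tr}, the inequality $\Pi EE^*\Pi\ge\frac m{2n}\Pi$ fails with conditional probability at most $n\exp(-m/(8n\max_a\Pi_{aa}))$. So it holds with very high probability.

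Write a vector as $u=\Pi u+u'$. Then $\|u'\|\le n\|Y^*u\|$, and $|u'_j|\le\|Ke_j\|\|K^{-1}u'\|\prec\sqrt n\|Y^*u\|$. Therefore $\|\Pi u\|^2\le2n\|E^*\Pi u\|^2\preceq n\|E^*u\|^2+n^2\|Y^*u\|^2$. This shows $K^{-4}\le m^C\wh Y\wh Y^*$, i.e.\ $R\le m^CK^4$, which gives the bound on $R$. The bounds on $J$ and $U$ follow from \eqref{eq:deloc} and \eqref{eq:JU}.

The quantity $\log\det(\wh Y\wh Y^*+n^{-2})$ exceeds $-\log\det R$ by at most $n^{-2}\Tr R\preceq1$. It exceeds $\log\det(YY^*+n^{-2})$ by at most $n^{-1}\Tr E^*K^4E\preceq1$. With \eqref{eq:LL} this completes \eqref{eq:RJU}.

Finally, $U'=zE^*U-E^*XU$. The matrix $E^*X$ is independent of the $m$-dimensional space $\ker A$, so its restriction to this space has norm $\preceq n^{-1/2}$. Now \eqref{eq:ND} follows from the last identity in \eqref{eq:JU}.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $\mathsf G$ be an $m\times m$ matrix of independent standard complex Gaussians. For $\Sigma>0$ put $\Theta(M,\Sigma):=\E\log|\det(M+\mathsf G\Sigma^{1/2})|^2$. If $\kappa\ge2$ and $\kappa^{-2}\le M^*M+\Sigma\le\kappa^2$, then the derivatives of $\Theta$ of order $k\ge0$ are bounded by $(m\kappa)^{C_k}$.
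\end{lemma}
\begin{proof}
For a standard complex Gaussian $\mathsf g$, the variable $\log|a+b\mathsf g|-\log\max(|a|,|b|)$ is bounded in $L^2$, uniformly in $a,b$. The determinant is affine in each entry of $\mathsf G$. By Efron--Stein its logarithm has variance $O(m^2)$. Integrating one entry at a time gives $\Theta\ge\log|c|^2-Cm^2$ for every coefficient $c$ of this polynomial. Up to sign, the coefficients are the maximal minors of $\bigl(\begin{smallmatrix}M\\\Sigma^{1/2}\end{smallmatrix}\bigr)$, whose squared moduli sum to $\det(M^*M+\Sigma)$. With Jensen's inequality for the upper bound, this settles $k=0$.

Write an increment of $M$ as $M'=D_1M+D_2\Sigma^{1/2}$, where $(D_1,D_2):=M'(M^*M+\Sigma)^{-1}(M^*,\Sigma^{1/2})$ has norm at most $\kappa\|M'\|$. Then
\[
M+M'+\mathsf G\Sigma^{1/2}=(1+D_1)(M+\mathsf G'\Sigma^{1/2}),\qquad \mathsf G':=(1+D_1)^{-1}(\mathsf G+D_2).
\]
Consider the density of $\mathsf G'$ relative to that of $\mathsf G$. Its derivatives at $M'=0$ are centred polynomials with $L^2$ norm at most $(m\kappa)^{C_k}$. Cauchy--Schwarz and the variance bound now control the derivatives in $M$. Those in $\Sigma$ follow from the heat equation $\partial\Theta/\partial\Sigma_{kl}=\sum_j\partial^2\Theta/\partial\overline{M_{jk}}\partial M_{jl}$.
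\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
For every $m\times n$ matrix $Z$,
\begin{equation}\label{eq:det}
\Bigl|\det\begin{pmatrix}Z\\A\end{pmatrix}\Bigr|^2=n^m\Bigl|\det\begin{pmatrix}Y&n^{-1/2}E\\Z&0\end{pmatrix}\Bigr|^2=\frac{|\det ZU|^2}{\det R}.
\end{equation}
For a perturbation $B$ put $B_T:=(1-EE^*)B$ and $U_B:=(1+JB_T)^{-1}U$. By \eqref{eq:JU}, the rows of $Y^\circ+B$ indexed by $T$ form the matrix $A(1+JB_T)$. Thus \eqref{eq:det} gives
\[
F(Y^\circ+B)=-\log\det R+\log|\det(1+JB_T)|^2+\Theta\bigl(E^*(B-z)U_B,\ n^{-1}U_B^*U_B\bigr).
\]
Let $\|B\|_*$ be the trace norm of $KBK'$. We have $\|KE\|,\|K'E\|,\|K^{-1}E\|\preceq1$, and so $\|B_T\|_*\preceq\|B\|_*$. By \eqref{eq:RJU}, on a ball $\|B\|_*\le m^{-C}$ the second term and both arguments of $\Theta$ are $\preceq1$, together with their derivatives with respect to $\|\cdot\|_*$. By \eqref{eq:ND}, Lemma~\ref{lem:theta} applies with $\kappa\preceq1$ if $C$ is large enough. On this ball we conclude that
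\begin{equation}\label{eq:dF}
F(Y^\circ+B)-n\cU\preceq1,\qquad \dd^kF(Y^\circ+B)[B_1,\dots,B_k]\preceq\prod_i\|B_i\|_* .
\end{equation}
The cut-off in $\Lambda_z$ equals one there, because $(1+JB_T)^{-1}J$ provides a right inverse of norm $\preceq n$. Since $\|e_ae_b^*\|_*\prec1$, this proves the probabilistic bounds.

On the support of the cut-off we repeat the computation deterministically, with the Moore--Penrose inverse of $A$ in place of $J$ and $\sqrt n$ times an orthonormal basis of $\ker A$ in place of $U$. This gives the polynomial bounds. They include derivatives in $z$, so by a grid argument \eqref{eq:dF} holds simultaneously for all $z\in\cD$.
\end{proof}

\subsection{Derivatives of the smoothed statistic}
The functions $\Lambda_z$ and $N$ are invariant under conjugation of $X$ by unitary matrices acting on $\C^T$. Row operations within $T$ leave $W$ unchanged. Differentiating them gives, with very high probability,
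\begin{equation}\label{eq:euler}
\sum_{d\in[n]}x_{bd}\,\partial_{ad}\Lambda_z=\delta_{ab}+z\,\partial_{ab}\Lambda_z,\qquad a,b\in T .
\end{equation}
This identity holds in a neighbourhood of $X$ and may be differentiated.

\begin{lemma}\label{lem:HS}
Let each of $K_1,K_2$ be $K$, $K'$ or the complex conjugate of one of them. Simultaneously for all measurable matrix functions $O(z)$,
\[
\Bigl\|\int_\cD K_1O(z)K_2\,\dd^2z\Bigr\|_{\mathrm{HS}}^2\preceq n\int_\cD\|O(z)\|^2\dd^2z .
\]
\end{lemma}
\begin{proof}
Split $K_i$ into $O(\log n)$ dyadic spectral pieces. The piece on scale $\eta\in[1/n,1]$ has norm $O(\eta^{-1/2})$, and its range lies in that of a projection satisfying \eqref{eq:OV}. On the top scale we take this projection to be the identity. Fix one piece of each $K_i$, and let $M(z)$ be the resulting integrand. By Cauchy--Schwarz and \eqref{eq:OV},
\[
\Tr M(z)M(w)^*\preceq n\|O(z)\|\|O(w)\|\min\{n,|z-w|^{-2}\}.
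\]
The Schur test and the triangle inequality finish the proof.
\end{proof}

Let $\partial_\Gamma$ denote a product of boundedly many operators $\partial_{ab},\db_{ab}$ with indices in $T$. A \emph{leaf} is an index that occurs in it exactly once.

\begin{lemma}\label{lem:leaf}
Let $g\in L^2$ be arbitrary and let $\partial_\Gamma$ have two leaves. The average of $|\partial_\Gamma\Lambda[g]|^2$ over all values of these two indices is $\preceq\|g\|_2^2/n$, uniformly in the other indices. In particular $\|\partial_\Gamma\Lambda[g]\|_{L^2}\preceq n^{-1/2}\|g\|_2$.
\end{lemma}
\begin{proof}
We have $\|uv^*\|_*=\|Ku\|\|K'v\|$. So by \eqref{eq:dF}, the matrix $\partial_\Gamma F(Y^\circ)$ indexed by the two leaves has the form $K_1OK_2$ with $\|O\|\preceq1$. Apply Lemma~\ref{lem:HS}. The last claim follows by permutation symmetry.
\end{proof}

\begin{lemma}\label{lem:diag}
For arbitrary $g$ with $\|g\|_{H^{s-2}}\le1$ and any nonempty $\partial_\Gamma$,
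\[
\frac1n\sum_{a\in T}\partial_{aa}\Lambda[g]+\int g\mu\preceq\omega,\qquad \frac1{n^2}\sum_{a,b\in T}\partial_{aa}\db_{bb}\Lambda[g]\preceq\omega,\qquad \frac1n\sum_{a\in T}\partial_{aa}\partial_\Gamma\Lambda[g]\preceq\sqrt n\,\omega .
\]
\end{lemma}
\begin{proof}
On $F(Y^\circ)$ the operator $\sum_{a\in[n]}\partial_{aa}$ acts as $-\partial$. By \eqref{eq:dF}, the indices in $S$ contribute $O_*(1/n)$ to each average. The function $z\mapsto F(Y^\circ)$ is subharmonic, and $\varrho:=\partial\db F(Y^\circ)$ has total mass $\pi n$. On $\cD$ the function $\Lambda_z=F(Y^\circ)-n\cU$ is $\preceq1$, and its Laplacian has total variation $O(n)$. Let $\phi$ be a smooth cut-off supported in $\cD$. Integration by parts gives $\|\phi\Lambda_z\|_{H^1}^2\preceq n$. Hence $\|\phi\Lambda_z\|_{H^{3-s}}\preceq n\omega$ by interpolation, which proves the first bound.

Next, $\varrho\preceq n^2$ by \eqref{eq:dF}, so $\|\phi\varrho\|_2\preceq n^{3/2}$. Also $\|\phi\varrho\|_{H^{-1}}\preceq n$. Thus $\|\phi\varrho\|_{H^{2-s}}\preceq n^2\omega$, which is the second bound. The third expression is $\preceq\|g\|_2$, and after an integration by parts it is $\preceq\|g\|_{H^1}/n$. So it is $\preceq n^{2-s}\le\sqrt n\,\omega$.
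\end{proof}

\section{The cost of smoothing}\label{sec:cost}
We use the following small ball bound. Let $\chi_c$ be independent copies of $\chi$, and let $\nu^1,\dots,\nu^k$ be unit vectors whose Gram matrix is at least $1/2$. Then
\begin{equation}\label{eq:ball}
\sup_{y\in\C^k}\Prob\Bigl(\max_i\Bigl|\sum_c\chi_c\nu^i_c-y_i\Bigr|\le r\Bigr)\le C_kr^{2k}\qquad\text{for }r\ge C_k\max_i\|\nu^i\|_\infty .
\end{equation}
This is Esseen's concentration inequality, since the joint characteristic function is at most $e^{-c|\xi|^2}$ in modulus for $|\xi|\le1/r$.

\subsection{Influence of the entries}
\begin{lemma}\label{lem:small}
Let $w\ge0$ be deterministic and $n^{-1/2}\le u\le1$. With the supremum taken over disks $B$ of radius $n^{-1/2}$,
\[
\int_\cD w(z)\one(n\varsigma_z\le u)\,\dd^2z\preceq u^2\int w+\sup_B\int_Bw=:\mathcal W .
\]
\end{lemma}
\begin{proof}
For $a\in[n]$ let $\nu(z)$ be a unit vector annihilated by the rows of $Y$ other than row $a$, chosen as a function of those rows. Put $d_a(z):=\sqrt n|(Y\nu(z))_a|$. If $Y$ is invertible then $d_a=\sqrt n/\|Y^{-1}e_a\|$. Suppose $n\varsigma_z\le u$. The corresponding left singular vector has entries $\prec n^{-1/2}$, so at least $n/m$ of them exceed $1/(2\sqrt n)$ in modulus. For these $a$ we have $d_a\le2u$. By the inequalities of Minkowski and Markov, it suffices to prove
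\[
\E\Bigl(\int w\one(d_a\le2u)\Bigr)^k\le C_k(m^4\mathcal W)^k
\]
for fixed $a$ and every $k$. We expand the power and select a maximal $m^2n^{-1/2}$-separated subset of the $k$ points. This reduces the claim to
\begin{equation}\label{eq:kpoint}
\Prob\bigl(d_a(z_i)\le2u\text{ for all }i\le k\bigr)\le C_k(mu)^{2k}\qquad\text{if }|z_i-z_j|\ge m^2n^{-1/2}\text{ for }i\ne j .
\end{equation}
On the event in \eqref{eq:kpoint}, \eqref{eq:deloc} gives $\|K'^{-1}\nu(z_i)\|\prec n^{-1/2}$ and $\|\nu(z_i)\|_\infty\prec n^{-1/2}$. So $\nu(z_i)$ is within distance $\prec m^{-1/2}$ of the span of the right singular vectors with singular value at most $m/n$. By \eqref{eq:OV}, $\langle\nu(z_i),\nu(z_j)\rangle\prec m^{-1/2}$. The bounds on $\|\nu(z_i)\|_\infty$ and on these scalar products do not involve row $a$. We may therefore apply \eqref{eq:ball} to this row, with $r=mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}(i)]
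We regularise on a scale adapted to the local size of $g$. Put
\[
u_z^2:=\frac{m^4}n+\int_{|w-z|\le2n^{-1/2}}g(w)^2\dd^2w,\qquad \eta_z:=\frac{u_z}n,\qquad \Xi_z:=1+\frac1{u_z+n\varsigma_z},
\]
and $\check L:=\int g\,[\log\det(YY^*+\eta_z^2)-n\cU]\,\dd^2z$. For large $n$ we have $u_z\le1$. Summing over dyadic $u\in[n^{-1/2},1]$, we have $\Xi_z^2\le C+C\sum_uu^{-2}\one(u_z\le u)\one(n\varsigma_z\le u)$. Thus Lemma~\ref{lem:small} gives
\[
\int_\cD w\,\Xi_z^2\preceq\int_\cD w+\max_uu^{-2}\sup_B\int_Bw\one(u_z\le u).
\]
Take $w=1$, $w=g^2$ and $w=|g|u_z^2$, and use $\int_B|g|=O(n^{-1/2})$. We find
\begin{equation}\label{eq:Xi}
\int_\cD(1+g^2)\Xi_z^2\preceq1,\qquad\int|g|u_z^2\Xi_z^2\preceq n^{-1/2}.
\end{equation}
By \eqref{eq:LSV}, the regularisation changes $\ell_z$ by $\prec\eta_z^2\Xi_z^2\Tr K^4\prec u_z^2\Xi_z^2$. This proves $L-\check L\preceq n^{-1/2}$.

By \eqref{eq:LL}, the entries of $G^z(\ii\eta_z)$ are $\prec\Xi_z\le2m^{-2}\sqrt n$. So the resolvent expansion in one entry converges. Changing $x_{ab}$ by $\delta\prec n^{-1/2}$ changes the regularised log-determinant by $2\Re(\delta M_{ba})+O_*(\Xi_z^2/n)$, where $M=Y^*(YY^*+\eta_z^2)^{-1}$. Moreover $M=K'OK$ with $\|O\|\le C\Xi_z$. By Lemma~\ref{lem:HS} and \eqref{eq:Xi},
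\[
\sum_{a,b}\bigl(\check L(X)-\check L(X^{ab})\bigr)^2\preceq\frac1n\Bigl\|\int gM\Bigr\|_{\mathrm{HS}}^2+\Bigl(\int|g|\Xi_z^2\Bigr)^2\preceq1.\qedhere
\]
\end{proof}

\subsection{Replacement by Gaussian rows}
Let $\kappa_{pq}$ be the joint cumulant of $p$ copies of $\chi$ and $q$ copies of $\bar\chi$. Thus $\kappa_{20}=0$, $\kappa_{11}=1$ and $\kappa_{22}=\kappa_4$. For regular $\Psi$ the cumulant expansion \cite[Lemma 7.1]{HK} reads
\begin{equation}\label{eq:CE}
\E x_{ab}\Psi=\sum_{1\le p+q\le k}\frac{\kappa_{p+1,q}}{p!q!}n^{-(p+q+1)/2}\E\partial_{ab}^p\db_{ab}^q\Psi+O_*(n^{-k/2-1}).
\end{equation}
Call $\Psi$ \emph{charged} if $\Psi(DXD^*)=\prod_{a\in T}D_{aa}^{k_a}\Psi(X)$ for all diagonal unitaries $D$ acting on $\C^T$, where $(k_a)$ is a nonzero integer vector with support of bounded size.

\begin{lemma}\label{lem:charge}
If $\Psi$ is regular and charged, then $\E\Psi\preceq n^{-3/2}$.
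\end{lemma}
\begin{proof}
Choose $a$ with $k_a\ne0$. Differentiation in the phase $D_{aa}$ gives
\[
k_a\Psi=\sum_{c\ne a}\bigl(x_{ac}\partial_{ac}-\bar x_{ac}\db_{ac}-x_{ca}\partial_{ca}+\bar x_{ca}\db_{ca}\bigr)\Psi .
\]
Apply \eqref{eq:CE} with $k=3$. The second cumulant terms cancel. The remainders, and the terms with $c\in S$ or $k_c\ne0$, sum to $O_*(n^{-3/2})$. There remain $O(n)$ terms with coefficients $O(n^{-3/2})$. Each of them is again charged: either it has a nonzero charge at $c$, or it has the same charges as $\Psi$. A bound $O_*(\zeta)$ for regular charged functions therefore improves to $O_*(n^{-1/2}\zeta+n^{-3/2})$. Start from $\zeta=1$ and iterate three times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}(ii)]
It suffices to show that $\E_S\ell_z-F(Y^\circ)=O_*(1/n)$ in $L^2(\dd^2z\otimes\Prob)$.

\emph{Step 1: cubic sums.} Let $U_c$ be the rows of $U$, and $Q:=UU^*=n(1-JY)$. Put
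\[
\mathcal Q^2:=\Bigl\|\sum_cU_c\otimes U_c\otimes U_c\Bigr\|^2+\Bigl\|\sum_cU_c\otimes U_c\otimes\overline{U_c}\Bigr\|^2=\sum_{c,d}\bigl(Q_{cd}^3+Q_{cd}^2\overline{Q_{cd}}\bigr).
\]
By \eqref{eq:RJU} the entries of $Q$, $J$ and $R/n$ are $\preceq1$. They satisfy the closed system formed by
\[
\partial_{ab}R=-Re_ae_b^*J,\quad \partial_{ab}J=-Je_ae_b^*J,\quad \db_{ab}J=n^{-1}Qe_be_a^*R,\quad \partial_{ab}Q=-Je_ae_b^*Q
\]
and the adjoint equations. Hence $\vartheta(n^{-10}\Tr R)Q_{cd}$ is regular. The summands of $\mathcal Q^2$ are charged unless $c=d$ or $c,d\in S$. So Lemma~\ref{lem:charge} gives $\E\mathcal Q^2\preceq n$.

\emph{Step 2: one row at a time.} Replace the rows of $X$ in $S$ by fresh independent rows, the first $j$ of them Gaussian and the others with the original law. Let $\ell^{(j)}$ be the resulting value of $\ell_z$. We must estimate $\E[\ell^{(0)}-\ell^{(m)}\,|\,X]$. Let $\nu$ be a unit vector annihilated by the $n-1$ rows common to steps $j-1$ and $j$. Then
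\[
\ell^{(j-1)}-\ell^{(j)}=\log|\zeta-y|^2-\log|\zeta'-y|^2,\qquad \zeta=\sum_c\chi_c\nu_c,\quad y=\sqrt n\,z\nu_j,
\]
where $\zeta'$ is a standard complex Gaussian.

We have $\log|\zeta'-y|\prec1$ and $\log_+|\zeta-y|\prec1$. Moreover $\ell^{(0)}-\ell^{(m)}\ge-m^C$ with very high probability, by \eqref{eq:LSV}, \eqref{eq:RJU} and \eqref{eq:det}. Summing over $j$, we see that $\log|\zeta-y|\preceq1$ at every step. So we may truncate both logarithms from below at some $-m^C$.

Write $\nu=U\theta$. For $i\in S\setminus\{j\}$, the number $z\nu_i$ is the $i$-th fresh row applied to $\nu\in\ker A$, so it is $\preceq n^{-1/2}$. By \eqref{eq:ND}, $\|\theta\|\preceq n^{-1/2}(1+|y|)$. Consequently
\begin{equation}\label{eq:nu}
\|\nu\|_\infty\preceq n^{-1/2}(1+|y|),\qquad \tau_3:=\Bigl|\sum_c\nu_c^3\Bigr|+\Bigl|\sum_c\nu_c^2\bar\nu_c\Bigr|\preceq n^{-3/2}(1+|y|)^3\mathcal Q .
\end{equation}
We now condition on $X$ and on the fresh rows other than row $j$. We claim that the two truncated logarithms have expectations differing by $O_*(n^{-1}+n^{-3/2}\mathcal Q)$. By Step 1, this completes the proof.

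\emph{Step 3: $|y|>m$.} With very high probability $|\zeta|,|\zeta'|\le m^{1/2}$. We expand $\log|1-\zeta/y|^2$ to an order large in terms of $\epsilon$. The terms are multiples of $\Re(\zeta/y)^k$, and $\E\zeta'^k=0$. The cumulants of $\zeta/y$ are $\kappa_{k0}\sum_c(\nu_c/y)^k$. They are bounded and vanish for $k\le2$. By \eqref{eq:nu} they are at most $C_km^C(n^{-1}+n^{-3/2}\mathcal Q)$, with $C$ independent of $k$. The same bound follows for the moments.

\emph{Step 4: $|y|\le m$.} Choose $r=m^Cn^{-1/2}$ much larger than $\|\nu\|_\infty$. Let $\psi$ be a radial Schwartz function of integral one with Fourier support in the unit disk. Let $\phi$ be the convolution of $\log|\cdot|^2$ with $r^{-2}\psi(\cdot/r)$. By the mean value property,
\[
\bigl|\phi(w)-\log|w|^2\bigr|\le C\bigl(1+\log_+(r/|w|)\bigr)(1+|w|/r)^{-10}.
\]
By \eqref{eq:ball}, replacing the truncated logarithm by $\phi$ costs $O_*(r^2)$. For $|\xi|\le1/r$, Taylor expansion shows that the characteristic functions of $\zeta$ and $\zeta'$ differ by at most $C(\tau_3|\xi|^3+\|\nu\|_\infty^2|\xi|^4)e^{-c|\xi|^2}$. The Fourier transform of $\phi$ is supported in this disk and is $O(|\xi|^{-2})$ for $\xi\ne0$. Thus $|\E\phi(\zeta-y)-\E\phi(\zeta'-y)|\le C(\tau_3+\|\nu\|_\infty^2)$, and \eqref{eq:nu} proves the claim.
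\end{proof}

\section{Cycle derivatives and comparison with the Ginibre ensemble}\label{sec:flow}
\subsection{Reduction to cycles}
Write $\partial^+_{ab}:=\partial_{ab}$ and $\partial^-_{ab}:=\db_{ba}$. These two families transform in the same way under unitary conjugation.

\begin{lemma}\label{lem:split}
Let $\mathsf T_{a_1b_1\dots a_kb_k}(X)$, with indices in $T$, be regular. Assume that under unitary conjugation on $\C^T$ it transforms like $\partial^\pm_{a_1b_1}\cdots\partial^\pm_{a_kb_k}\Phi$ with $\Phi$ invariant. For $\pi\in\mathfrak S_k$ let $\mathsf t_\pi$ be the value of $\E\mathsf T$ when the $a_i$ are distinct and $b_i=a_{\pi(i)}$. Then
\[
\E\mathsf T_{a_1b_1\dots a_kb_k}=\sum_{\pi\in\mathfrak S_k}\mathsf t_\pi\prod_i\delta_{b_i,a_{\pi(i)}}+O_*(n^{-1}).
\]
\end{lemma}
\begin{proof}
Restrict the indices to a set $I\subset T$ of size $2k$. A skew-Hermitian matrix $u$ on $\C^I$ acts on the tensor $\mathsf T$ as $\sum_{c,d}([u,X]_{cd}\partial_{cd}+\overline{[u,X]_{cd}}\db_{cd})$ does. Take the expectation and apply \eqref{eq:CE}. The second cumulant terms cancel because $X\mapsto[u,X]$ is skew-Hermitian. The cumulants of order at least four contribute $O_*(1/n)$. A third cumulant term with an index in $T\setminus I$ has odd charge there, so it is negligible by Lemma~\ref{lem:charge}. There are only $O(m)$ other third cumulant terms.

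So the Lie algebra annihilates $\E\mathsf T$ up to $O_*(1/n)$. The representation has bounded dimension, hence $\E\mathsf T$ is within $O_*(1/n)$ of an invariant tensor. By Schur--Weyl duality, the invariant tensors are spanned by the displayed products. Evaluation at distinct $a_i$ identifies the coefficients.
\end{proof}

For a cyclic word $w=w_1\dots w_r$ in the letters $\pm$ and distinct labels $a_1,\dots,a_r\in T$, define the \emph{cycle derivative}
\[
\partial_w:=\partial^{w_1}_{a_1a_2}\partial^{w_2}_{a_2a_3}\cdots\partial^{w_r}_{a_ra_1}.
\]
Complex conjugation reverses the word and flips its signs. For $k\ge1$ and $p,q\ge0$ put
\[
c_{+^k}:=-\mu^k,\qquad c_{+^{p+1}-^{q+1}}:=\bar z^pz^q(1-|z|^2)_+,\qquad c_{+-+-}:=-(1-|z|^2)_+^2 .
\]
For $g=\Delta f/4\pi$, Green's formula gives
\begin{equation}\label{eq:green}
\int gc_{+^k}=k\wh f(k),\qquad\int gc_{+-}=\alpha,\qquad\int gc_{++-}=\gamma,\qquad\int gc_{+-+-}=2\beta .
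\end{equation}
Let $\cA_w[g]$ be the average of $\partial_w\Lambda[g]-\int gc_w$ over the labels.

Call a regular function $H$ \emph{tame} if it is invariant under conjugation by permutations and diagonal unitaries of $\C^T$, and $\|\partial^\pm_{ab}H\|_{L^2}\preceq n^{-1/2}$ for distinct $a,b\in T$. By Lemma~\ref{lem:leaf}, $\Lambda$ and $\cA_w[g]$ are tame. So is $N$. Tameness is preserved by sums, products, complex conjugation and composition with $h$.

\begin{lemma}\label{lem:words}
Let $H$ be tame and let $g$ be arbitrary with $\|g\|_{H^{s-2}}\le1$. For the words $+$, $+^{p+1}-^{q+1}$ and $+-+-$ we have
\begin{equation}\label{eq:words}
\E H\cA_w[g]\preceq n^{-1}+\omega\E|H|,\qquad\|\cA_w[g]\|_{L^2}\preceq n^{-1/2}.
\end{equation}
The same holds for $w=+^k$ if $g=0$ on $\DD$. For $w=++$ and $w=+++$ we always have $\E H\cA_w[g]\preceq\sqrt n\,\omega$.
\end{lemma}
\begin{proof}
The second bound in \eqref{eq:words} follows from the first with $H=\overline{\cA_w[g]}$. For $w=+$ the first bound follows from Lemma~\ref{lem:diag}. Write $(w)[g]:=\E H\partial_w\Lambda[g]$, which does not depend on the labels.

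Suppose that $w$ begins with $+-$. Then $\partial_w=\partial_{ad}\db_{bd}\partial_\Gamma$, where $\partial_\Gamma$ is the rest of the cycle and leads from $b$ to $a$. We claim that
\begin{equation}\label{eq:ward}
(w)[g]=\E H\sum_{d\in[n]}x_{bd}\,\partial_{ad}\partial_\Gamma\Lambda[g]+O_*(n^{-1}).
\end{equation}
Apply \eqref{eq:CE} to the right side. The $O(m)$ values of $d$ in $S$ or among the other labels contribute $O_*(1/n)$, and so do the cumulants of order at least four. The third cumulant terms are charged at $d$. In the second cumulant term, the derivative $\db_{bd}$ either gives $(w)[g]$ or falls on $H$. In the latter case $\partial_{ad}\partial_\Gamma$ has the leaves $b$ and $d$, so the term is $O_*(1/n)$ by Lemma~\ref{lem:leaf} and tameness. This proves \eqref{eq:ward}.

We evaluate the sum in \eqref{eq:ward} by applying $\partial_\Gamma$ to \eqref{eq:euler}. The operator $\partial_\Gamma$ acts on the factors $x_{bd}$ only if its first letter is $+$. Up to $O_*(1/n)$ we obtain, for any word $v$,
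\begin{align}
(+-)[g]&=\E H\textstyle\int g+(+)[zg],\label{eq:r1}\\
(+--\,v)[g]&=(+-\,v)[zg],\qquad (v\,++-)[g]=(v\,+-)[\bar zg],\label{eq:r2}\\
(+-+\,v)[g]&=(++\,v)[zg]-(+\,v)[g].\label{eq:r3}
\end{align}
The second rule in \eqref{eq:r2} is the conjugate of the first. Since $1-z\mu=(1-|z|^2)_+$, rules \eqref{eq:r1} and \eqref{eq:r2} prove \eqref{eq:words} for $+^{p+1}-^{q+1}$. Then \eqref{eq:r3} proves it for $+-+-$.

Rule \eqref{eq:r3} also gives $(+^{k+1})[zg]=(+^k)[g]+(+^{k+1}-)[g]$, and the functions $c_w$ obey the same recursion. So \eqref{eq:words} holds for $\cA_{+^k}[z^{k-1}g]$. If $g$ vanishes on $\DD$, we may divide by $z^{k-1}$.

For general $g$ and $k\le3$, split $g$ with the cut-off $\vartheta(|z|/r)$, where $r=n^{-1/4}$. By Sobolev embedding the inner part has $L^1$ norm $O(r^{s-1})=O(\sqrt n\,\omega)$, and we use Proposition~\ref{prop:smooth}. The function $r^2z^{1-k}(1-\vartheta(|z|/r))$ is uniformly bounded in $L^\infty\cap H^1(\cD)$. It is thus a uniformly bounded multiplier on $H^{s-2}$, as $s<3$. So the outer part contributes $O_*(r^{-2}\omega)$.
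\end{proof}

\subsection{Proof of Proposition~\ref{prop:flow}}
Let $\Phi=h(\Lambda)$. The cumulant expansion gives
\[
\frac{\dd}{\dd t}\E\Phi=\sum_{a\in T,\,b\in[n]}\ \sum_{k=3}^5\frac k2\,t^{k/2-1}n^{-k/2}\sum_{p+q=k}\frac{\kappa_{pq}}{p!q!}\E\partial_{ab}^p\db_{ab}^q\Phi+O_*(n^{-1}).
\]
The terms with $a\ne b$ and $p\ne q$ are charged and sum to $O_*(1/n)$. The terms with $k\ge4$ and $b\in S\cup\{a\}$ also sum to $O_*(1/n)$. Hence, for distinct $a,b\in T$,
\begin{equation}\label{eq:two}
\frac{\dd}{\dd t}\E\Phi=\frac{t\kappa_4}2\E\partial_{ab}^2\db_{ab}^2\Phi+\frac32\sqrt{\frac tn}\sum_{p+q=3}\frac{\kappa_{pq}}{p!q!}\E\partial_{aa}^p\db_{aa}^q\Phi+O_*(n^{-1}).
\end{equation}
By Lemma~\ref{lem:split}, we may make the following replacements and their conjugates, at a cost $O_*(1/n)$:
\begin{equation}\label{eq:splits}
\begin{split}
\partial_{ab}^2\db_{ab}^2&\to2\partial_{+-}\partial_{+-}+2\partial_{+-+-},\qquad\quad
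\partial_{aa}^3\to\partial_+\partial_+\partial_++3\partial_+\partial_{++}+2\partial_{+++},\\
\partial_{aa}^2\db_{aa}&\to\partial_+\partial_+\partial_-+\partial_{++}\partial_-+2\partial_+\partial_{+-}+2\partial_{++-}.
\end{split}
\end{equation}
Different cycles carry different labels. By the chain rule, a product of $j$ cycle derivatives applied to $h(\Lambda)$ is a sum over partitions of the single derivatives into blocks, each block acting on one copy of $\Lambda$. There are three kinds of partitions.

If a cycle is cut, then at least two blocks have two leaves each. The term is $O_*(1/n)$ by Lemma~\ref{lem:leaf}.

Suppose that no cycle is cut and some block contains several cycles. In a third order term one of these has length one, and Lemma~\ref{lem:diag} gives the bound $O_*(\sqrt n\,\omega)$. The only fourth order case is $\E h'(\Lambda)\partial_{+-}\partial_{+-}\Lambda$. We apply the argument for \eqref{eq:r1} to one cycle and its conjugate to the other. This turns the term into $\E h'(\Lambda)\partial_+\partial_-\Lambda[|z|^2g]+O_*(1/n)$, which is $O_*(\omega)$ by Lemma~\ref{lem:diag}.

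The remaining term is $\E h^{(j)}(\Lambda)\prod_i\partial_{w_i}\Lambda$. We average over the labels and apply Lemma~\ref{lem:words} to one factor at a time. The result is $\E h^{(j)}(\Lambda)\prod_i\int gc_{w_i}$. The error is $O_*(\omega)$ in the fourth order terms and $O_*(\sqrt n\,\omega)$ in the third order terms.

By \eqref{eq:green}, with these errors the three operators in \eqref{eq:splits} give the expectations of
\begin{gather*}
2\alpha^2h''+4\beta h',\qquad \wh f(1)^3h'''+6\wh f(1)\wh f(2)h''+6\wh f(3)h',\\
\wh f(1)^2\wh f(-1)h'''+2\bigl(\wh f(2)\wh f(-1)+\alpha\wh f(1)\bigr)h''+2\gamma h' .
\end{gather*}
Insert these into \eqref{eq:two} and use $\kappa_{30}=\E\chi^3$, $\kappa_{21}=\E\chi^2\bar\chi$. This proves \eqref{eq:flow1}.

For \eqref{eq:flow2} take $\Phi=h(\Lambda-\alpha N)$. The third order terms in \eqref{eq:two} are $O_*(n^{-1/2})$ by regularity. The only nonzero derivatives of $N$ are the first ones, which are $\prec n^{-1/2}$, and $\partial_{ab}\db_{ab}N=1$. So the fourth order computation is unchanged, except that the cycle $+-$ now has the value $\alpha-\alpha=0$. \qed

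\section{Gaussian factors of the characteristic function}\label{sec:factor}
We prove Proposition~\ref{prop:factor}, taking $s=2$ and $\lambda>0$. For a real polynomial $P(X)$ and $0\le\theta\le\lambda$ put
\[
Z:=\lambda\Lambda-\theta P,\qquad\varphi(\theta):=\E e^{\ii Z},\qquad\text{so that}\quad\varphi'(\theta)=-\ii\E Pe^{\ii Z}.
\]

\begin{proof}[Proof of \eqref{eq:factor}]
Take $P=\alpha N$. As $\lambda\le\log n$, the function $\Phi=e^{\ii Z}$ is tame. Expand $\Phi$ to second order around $x_{ab}=0$ in $\E(n|x_{ab}|^2-1)\Phi$. This expectation is always $O_*(n^{-1/2})$, so the pairs with $b\in S\cup\{a\}$ contribute $O_*(n^{-1/2})$ to $\E N\Phi$. Setting $x_{ab}$ to zero changes the expectation of a regular function by $O_*(1/n)$. For distinct $a,b\in T$, all derivatives of order one or two except $\partial_{ab}\db_{ab}\Phi$ are charged. Since $\E|\chi|^4-1=1+\kappa_4$, Lemmas~\ref{lem:charge}, \ref{lem:leaf} and \ref{lem:words} give
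\[
\E N\Phi=(1+\kappa_4)\E\partial_{ab}\db_{ab}\Phi+O_*(n^{-1/2})=\ii(1+\kappa_4)\alpha(\lambda-\theta)\varphi+O_*(n^{-1/2}).
\]
Thus $\varphi'=(1+\kappa_4)\alpha^2(\lambda-\theta)\varphi+O_*(n^{-1/2})$. We solve this from $\theta=\lambda$ down to $\theta=0$. The errors are not amplified because $1+\kappa_4\ge0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:decay}]
\emph{Step 1: choice of a cycle.} If $g$ does not vanish on $\DD$, then by the Weierstrass theorem $\int gc_w\ne0$ for some $w=+^{p+1}-^{q+1}$ with $p+q\ge1$. Otherwise $f$ is harmonic and not constant on $\DD$, so $\int gc_w=k\wh f(k)\ne0$ for some $w=+^k$. In both cases \eqref{eq:words} applies to $w$. Let $r$ be its length and $\mathsf c:=\int gc_w$. They depend on $f$ only.

Put $x^+_{ab}=x_{ab}$ and $x^-_{ab}=\bar x_{ba}$. Let $\mathcal M$ be the set of monomials $M=\prod_ix^{w_i}_{a_ia_{i+1}}$ with distinct labels in $T$, together with their conjugates. Since $w\ne+-$, each of them involves $r$ different entries. Let $\partial_M$ be the associated cycle derivative. Put $\mathsf c_M=\mathsf c$ for the first kind of monomial and $\mathsf c_M=\bar{\mathsf c}$ for the conjugates. The two kinds coincide only if $p=q$, and then $\mathsf c$ is real. Define
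\[
P:=\sum_{M\in\mathcal M}\mathsf c_MM,\qquad v:=\E P^2=|\mathcal M|n^{-r}|\mathsf c|^2\asymp1 .
\]
We claim that, for $\lambda\le c\sqrt n$ with $c$ small,
\begin{equation}\label{eq:ode}
\varphi'(\theta)=v(\lambda-\theta)(1+\varepsilon(\theta))\varphi(\theta)+O_*(\lambda n^{-1/2}),\qquad|\varepsilon(\theta)|\le\tfrac12 .
\end{equation}
Solving from $\theta=\lambda$ and using $|\varphi|\le1$, we then get
\[
|\varphi(0)|\le e^{-v\lambda^2/4}+O_*(\lambda n^{-1/2})\int_0^\lambda e^{-v\lambda\theta/4}\dd\theta,
\]
which is \eqref{eq:decay}.

\emph{Step 2: $r\ge2$.} Fix $M\in\mathcal M$. Let $Z^{\mathbf t}$ be $Z$ with the $r$ entries of $M$ multiplied by $t_1,\dots,t_r$. The entries are centred, so
\begin{equation}\label{eq:mixed}
\E\overline Me^{\ii Z}=\int_{[0,1]^r}\E\overline M\,\partial_{t_1}\cdots\partial_{t_r}e^{\ii Z^{\mathbf t}}\dd\mathbf t .
\end{equation}
The chain rule gives a sum over partitions of these entries into blocks.

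Consider a partition into $j\ge2$ blocks $\Gamma$. Let $|\partial_\Gamma\Lambda|$ be the largest modulus of a derivative of $\Lambda$ at $X$ that is taken once in each entry of $\Gamma$ or in its conjugate. The corresponding derivatives of $P$ are multilinear polynomials of degree $r-|\Gamma|$ with $O(n^{r-|\Gamma|-1})$ terms, so they are $\prec n^{-1/2}$. By regularity of $\Lambda$, the term is at most
\[
O_*(n^{-r}\lambda^j)\,\E\prod_\Gamma\bigl(|\partial_\Gamma\Lambda|+n^{-1/2}\bigr).
\]
By symmetry we may average over the labels. Each label occurs in at most two blocks. By the generalised Cauchy--Schwarz inequality \cite{Fi}, the average of the product is at most the product of the quadratic means. Each block has two leaves, so by Lemma~\ref{lem:leaf} each quadratic mean is $\preceq n^{-1/2}$. The term is therefore $O_*(n^{-r}(\lambda/\sqrt n)^j)=O_*(n^{-r}\lambda n^{-1/2})$.

The partition with one block gives $\ii\E\overline M\sum_{M'}M'(e^{\ii Z}\partial_{M'}Z)^{\mathbf t}$. Here $M'$ runs over the $2^r$ products of the entries of $M$, each possibly conjugated. The entries are off-diagonal, so Lemma~\ref{lem:leaf} gives $\|Z^{\mathbf t}-Z^{\mathbf 0}\|_{L^2}\preceq\lambda/n\le n^{-1/2}$. Also $\partial_{M'}Z$ is $\preceq\lambda$ and varies with $\mathbf t$ by $O_*(\lambda n^{-1/2})$. We may thus set $\mathbf t=\mathbf 0$, use $\E\overline MM'=n^{-r}\one(M'=M)$, and restore the entries. Altogether
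\[
n^r\E\overline Me^{\ii Z}=\ii\E e^{\ii Z}\partial_MZ+O_*(\lambda n^{-1/2})=\ii\mathsf c_M(\lambda-\theta)\varphi+O_*(\lambda n^{-1/2}).
\]
In the last step we used $\partial_MP=\mathsf c_M$, the permutation invariance of $Z$, and the second bound in \eqref{eq:words}. Since $P=\sum_M\bar{\mathsf c}_M\overline M$, this proves \eqref{eq:ode} with $\varepsilon=0$.

\emph{Step 3: $r=1$.} Now $P=\sum_{a\in T}y_a$ with $y_a=2\Re(\mathsf cx_{aa})$. Apply Lemma~\ref{lem:split} to the tensor $(\partial^+_{a_1b_1}\Lambda-\mathsf c\delta_{a_1b_1})(\partial^-_{a_2b_2}\Lambda-\bar{\mathsf c}\delta_{a_2b_2})$. This gives
\[
\E|\partial_{aa}\Lambda-\mathsf c|^2=\E|\cA_+[g]|^2+\E|\partial_{ab}\Lambda|^2+O_*(n^{-1})\preceq n^{-1}.
\]
Let $Z^0$ be $Z$ at $x_{aa}=0$. It follows that $Z=Z^0+(\lambda-\theta)y_a+O_*(\lambda/n)$ in $L^2$. Therefore
\[
\E y_ae^{\ii Z}=\E[y_ae^{\ii(\lambda-\theta)y_a}]\E e^{\ii Z^0}+O_*(\lambda n^{-3/2}),\qquad\varphi=\E[e^{\ii(\lambda-\theta)y_a}]\E e^{\ii Z^0}+O_*(\lambda/n).
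\]
For $\lambda\le c\sqrt n$, the ratio of the two expectations in square brackets is $\ii(\lambda-\theta)\E y_a^2\,(1+O(c))$. Summing over $a$ gives \eqref{eq:ode}.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:gin}}\label{sec:gin}
Let $\Gamma_k$ be a Gamma variable of shape $k$. The one-point intensity of the Ginibre eigenvalues is $\frac n\pi\Prob(\Gamma_n>n|z|^2)\le n/\pi$. Hence
\begin{equation}\label{eq:one}
\wt\E\sum_i\phi(\sigma_i)=n\E I_\phi(\Gamma_n/n),\qquad I_\phi(x):=\frac1\pi\int_{|z|^2\le x}\phi\,\dd^2z .
\end{equation}
For $\phi\in H^\sigma$ with $\sigma>1/2$, the function $I_\phi$ is of class $C^{\sigma'}$ near $1$ for all $\sigma'<\sigma+1/2$. Taylor expansion at $1$, with $I_f''(1)=\frac1{4\pi}\int_\DD\Delta f$, gives \eqref{eq:ginmean}.

In $L^2(\C,e^{-n|z|^2}\dd^2z)$, let $\psi_k$ be the normalised monomials and $\Pi$ the projection on entire functions. The eigenvalue law is given by $|\Omega|^2$, where $\Omega$ is the normalised Slater determinant of $\psi_0,\dots,\psi_{n-1}$. The operator $\mathsf N:=n^{-1}\db^*\db$ is a number operator with kernel $\operatorname{ran}\Pi$. Checking each eigenspace gives
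\begin{equation}\label{eq:landau}
1-\Pi=n^{-1}\db^*\db-n^{-2}(\db^*)^2(\mathsf N+2)^{-1}\db^2\le\mathsf N .
\end{equation}
For a function $u$, put $\mathcal E(u)^2:=\sum_{k\ge n>l}|\langle\psi_k,u\psi_l\rangle|^2$. Let $u_d(r)$ be its $d$-th Fourier coefficient on $|z|=r$. In polar coordinates, with $d=k-l$,
\begin{equation}\label{eq:matel}
|\langle\psi_k,u\psi_l\rangle|\le e^{-cd^2/(k+1)}\,|\E u_d(\varrho)|,\qquad\varrho:=\sqrt{\Gamma_{(k+l)/2+1}/n}.
\end{equation}
The prefactor bounds $\frac{((k+l)/2)!}{\sqrt{k!\,l!}}$. There are at most $d$ pairs $(k,l)$ for each $d$. Thus $\mathcal E(u)^2\le\sum_{d>0}d\sup_r|u_d(r)|^2\le C\|\nabla u\|_2^2$. The determinantal variance formula and \eqref{eq:landau} now give
\begin{equation}\label{eq:var}
\Var\sum_i\phi(\sigma_i)=\sum_{l<n}\|(1-\Pi)\phi\psi_l\|^2+\mathcal E(\phi)^2\le C\min\{n\|\phi\|_2^2,\ \|\nabla\phi\|_2^2\}.
\end{equation}

Choose a real compactly supported $f_*\in H^s$ with $\wh{f_*}(d)=\ii\operatorname{sgn}(d)\wh f(d)$, and set $u:=(f+\ii f_*)/2$. Then $u+\bar u=f$, and $u_d(1)=0$ for $d>0$. We claim that $\mathcal E(u)\preceq\omega$. By \eqref{eq:matel} only $d\le\sqrt n\log n$ matters. For such $d$ we have $\E\varrho-1=O(d/n)$ and $\E(\varrho-1)^2\preceq1/n$. Taylor expansion at $1$ gives, up to $O(n^{-D})$,
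\[
\E u_d(\varrho)\preceq\frac dn|u_d'(1)|+\omega\|u_d'\|_{C^{s-2}[1/2,2]} .
\]
Cauchy--Schwarz in the Fourier variable dual to $r$ gives the trace inequality
\[
\sum_{d>0}\Bigl(d^{2s-3}|u_d'(1)|^2+d\|u_d'\|^2_{C^{s-2}[1/2,2]}\Bigr)\le C\|u\|_{H^s}^2,
\]
and the claim follows.

We may assume that $h$ is real. Write $\wt\E[h(L)u(\sigma_i)]=\langle h(L)\Omega,u(\sigma_i)\Omega\rangle$, and insert $1=\Pi_i+(1-\Pi_i)$ in the $i$-th variable. The vector $\sum_i\Pi_iu(\sigma_i)\Omega$ equals $(\wt\E\sum_iu(\sigma_i))\Omega$ plus a vector of norm $\mathcal E(u)$. To $1-\Pi_i$ we apply \eqref{eq:landau}, using that $\Omega$ is holomorphic. By Cauchy--Schwarz, the terms with two derivatives are
\[
\preceq n^{-1}\|u\|_{H^2}\bigl(\|f\|_{H^2}+\|\nabla f\|_4^2\bigr)
\]
in total. Adding the complex conjugate, we obtain
\[
\wt\E[(L-\wt\E L)h(L)]=\wt\E\Bigl[h'(L)\frac1n\sum_i\phi(\sigma_i)\Bigr]+O_*(\omega),\qquad\phi:=2\Re(\partial f\,\db u).
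\]
Here $\phi\in H^\sigma$ for all $\sigma<s-1$. By \eqref{eq:one} and \eqref{eq:var}, $n^{-1}\sum_i\phi(\sigma_i)=\langle\phi\rangle+O_*(\omega)$ in $L^2$. Finally, Stokes' theorem gives
\[
\langle\phi\rangle=\frac1{4\pi}\int_\DD|\nabla f|^2\dd^2z-\frac1{4\pi}\oint_{\partial\DD}f\,\dd f_*=V_f^0 .\qed
\]

\end{document}
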